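\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wh}[1]{\widehat{#1}}

\title[Spectrality by a zero-one law]{Spectrality of Infinite Convolutions and Random Convolutions by a Zero-One Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Miao and Wang gave a criterion for the spectrality of infinite convolutions in terms of the integral periodic zero set, and proved that almost every random convolution of finitely many admissible pairs is spectral. We derive both theorems directly from L\'evy's zero-one law. The proof for random convolutions needs no equi-positivity, no periodic zero sets and no ergodic theory. It also gives more: the convolution is spectral, with an explicit spectrum, whenever each pair that occurs in it occurs infinitely often.
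\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral measures and infinite convolutions}
A set $\Lambda\subset\R$ is a \emph{spectrum} of a Borel probability measure $\mu$ on $\R$ if the functions $e_\lambda(x)=e^{2\pi i\lambda x}$, $\lambda\in\Lambda$, are an orthonormal basis of $L^2(\mu)$. A measure that has a spectrum is called \emph{spectral}. The subject began with the work of Fuglede \cite{F} on Lebesgue measure restricted to a domain. Jorgensen and Pedersen \cite{JP} found the first singular continuous example, and Strichartz \cite{S} extended their construction as follows.

Let $\delta_A$ be the uniform probability measure on a finite set $A$. Let $N$ be an integer with $|N|\ge2$, and let $B,L\subset\Z$ be finite with $\#B=\#L\ge2$. If the matrix
\begin{equation}\label{matrix}
 \Big(\frac1{\sqrt{\#B}}\,e^{-2\pi i b\ell/N}\Big)_{b\in B,\ \ell\in L}
\end{equation}
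is unitary, then $(N,B,L)$ is a \emph{Hadamard triple} and $(N,B)$ is an \emph{admissible pair}. For a sequence of admissible pairs $\{(N_k,B_k)\}_{k=1}^\infty$, put $P_0=1$ and $P_n=N_1\cdots N_n$, and consider the weak limit
\begin{equation}\label{mu}
 \mu=\delta_{P_1^{-1}B_1}*\delta_{P_2^{-1}B_2}*\delta_{P_3^{-1}B_3}*\cdots.
\end{equation}
\begin{quote}
\textbf{Question}: \emph{Which of the measures \eqref{mu} are spectral?}
\end{quote}

{\L}aba and Wang \cite{LW} proved spectrality when all the pairs are equal, and Dutkay, Haussermann and Lai \cite{DHL} did so in every dimension. With two different pairs it can already fail \cite[Example 1.8]{DL}. Li, Miao and Wang \cite{LMW} showed that, for finitely many pairs, failure has probability zero. Their proof starts from the equi-positivity theorem of \cite{AFL,LMW2} and deduces a criterion in terms of weak limits of the tails of $\mu$. It then shows that certain periodic zero sets are empty, and uses the ergodic theorem and a compactness argument to produce a suitable weak limit.

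In this paper we give short proofs of the criterion and of the almost sure theorem. Each follows from one proposition, and neither depends on the other.

\subsection{Main results}
Let $\mu_n$ be the convolution of the first $n$ factors in \eqref{mu}, and let
$$\nu_{>n}=\delta_{N_{n+1}^{-1}B_{n+1}}*\delta_{(N_{n+1}N_{n+2})^{-1}B_{n+2}}*\cdots$$
be the rescaled tail. The \emph{integral periodic zero set} of a probability measure $\nu$ is
$$\mathcal Z(\nu)=\{\xi\in\R:\ \wh\nu(\xi+k)=0\text{ for all }k\in\Z\},\qquad\text{where }\ \wh\nu(\xi)=\int e^{-2\pi i\xi x}\,\mathrm d\nu(x).$$
The first result is \cite[Theorem 1.1]{LMW}.

\begin{theorem}\label{thm-infinite}
Let $\{(N_k,B_k)\}_{k=1}^\infty$ be admissible pairs for which the measure $\mu$ in \eqref{mu} exists. If some subsequence $\{\nu_{>n_j}\}$ converges weakly to a probability measure $\nu$ with $\mathcal Z(\nu)=\emptyset$, then $\mu$ has a spectrum contained in $\Z$.
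\end{theorem}

Now let $\{(N_j,B_j)\}_{j=1}^m$ be finitely many admissible pairs, and let $\Omega=\{1,\ldots,m\}^\N$. For $\omega\in\Omega$ and a sequence $\{n_k\}$ of positive integers, let $\mu_{\omega,\{n_k\}}$ be the measure \eqref{mu} built from the pairs $(N_{\omega_k}^{n_k},B_{\omega_k})$, $k\ge1$. The second sentence of the next theorem is \cite[Theorem 1.5]{LMW}.

\begin{theorem}\label{thm-random}
If every symbol that occurs in $\omega$ occurs infinitely often, then $\mu_{\omega,\{n_k\}}$ is spectral for every $\{n_k\}$. In particular, for every $\{n_k\}$ and every Bernoulli measure $\PP$ on $\Omega$, the measure $\mu_{\omega,\{n_k\}}$ is spectral for $\PP$-a.e.\ $\omega$.
\end{theorem}

Up to an affine change of variable, this is a special case of the following statement. Given Hadamard triples $(N_k,B_k,L_k)$, $k\ge 1$, we put
\begin{equation}\label{Lambda}
 \Lambda=\bigcap_{n=1}^\infty\big(L_1+P_1L_2+\cdots+P_{n-1}L_n+P_n\Z\big).
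\end{equation}

\begin{theorem}\label{thm-bounded}
Let $\{(N_k,B_k,L_k)\}_{k=1}^\infty$ be Hadamard triples such that $\bigcup_kB_k$ is finite and $0\in L_k\subset\{0,1,\ldots,|N_k|-1\}$. Suppose that $\{N_k\}$ is unbounded, or that
\begin{equation}\label{gcd}
 \gcd\Big(\bigcup_{n\ge k}(B_n-B_n)\Big)=1\quad\text{for every }k\ge1.
\end{equation}
Then the set $\Lambda$ in \eqref{Lambda} is a spectrum of the measure $\mu$ in \eqref{mu}.
\end{theorem}

The idea is to view $\sum_{\lambda\in\Lambda}|\wh\mu(\xi+\lambda)|^2$ as the probability that a random digit sequence in $\prod_kL_k$ is the expansion of an integer. By the zero-one law, the transforms $\wh\nu_{>n}$ tend to zero along almost every other sequence. In Theorem \ref{thm-infinite} the digits can be chosen so that they tend to zero along no sequence at all. In Theorem \ref{thm-bounded} they do so along only countably many sequences, and we examine these one at a time.

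Measures of this kind on digit sequences come from the work of Conze and Raugi \cite{CR}. Dobri\'c, Gundy and Hitczenko \cite{DGH} and Gundy \cite{G} used them, together with martingale convergence, to characterize scaling functions. Proposition \ref{prop-key} adapts that idea to varying pairs. Dutkay and Jorgensen \cite{DJ} applied these measures to a single Hadamard triple, and for a constant sequence of triples Theorem \ref{thm-bounded} is essentially their description of a spectrum by cycles. In the proof of Theorem \ref{thm-infinite}, the merging of factors and the change of representatives are as in \cite{DHL,AFL,LMW2}, and the set $U_r$ plays the part of Cohen's compact set \cite{C}. In the proof of Theorem \ref{thm-bounded}, the finite set of zeros and the passage from $|M_B|=1$ to a divisibility condition have counterparts in \cite{LW,DHL,LMW2,LMW}. The step that we believe to be new is the countability argument.

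Spectrality for all $\omega$ was known when $\gcd(B_j-B_j)=1$ for every $j$ \cite{LMW2,LDZ}, and when $\#B_j<N_j$ for every $j$ \cite{WY,MZ}. In \cite{LMW}, condition \eqref{gcd} is shown to imply $\mathcal Z(\mu)=\emptyset$. As far as we know, it had not been shown to imply spectrality, and Example \ref{example} shows that Theorem \ref{thm-infinite} need not apply under this condition. Another way of going beyond equi-positivity is developed in \cite{DLYY}.

Section \ref{sec-pre} collects standard facts. Section \ref{sec-infinite} contains the main proposition and the proof of Theorem \ref{thm-infinite}. Theorems \ref{thm-bounded} and \ref{thm-random} are proved in Section \ref{sec-random}, and the example is in Section \ref{sec-example}.

\section{Definitions and preliminaries}\label{sec-pre}

We use two textbook results. The first is that the Fourier transforms of a weakly convergent sequence of probability measures converge uniformly on bounded sets \cite[Section 1.6]{B}. The second is L\'evy's zero-one law \cite[Section 14.2]{W}.

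\begin{theorem}\label{levy}
Let $\rho$ be a probability measure, and let $\mathcal F_1\subset\mathcal F_2\subset\cdots$ be $\sigma$-algebras of measurable sets. If $G$ belongs to the $\sigma$-algebra generated by $\bigcup_n\mathcal F_n$, then $\rho(G\mid\mathcal F_n)\to\mathbf 1_G$ almost everywhere.
\end{theorem}

The next two lemmas are well known; see \cite{JP} and \cite{LW,DHL} respectively.

\begin{lemma}\label{lem-Q}
Let $\mu$ be a probability measure on $\R$ and let $\Lambda\subset\R$ be countable. If $\sum_{\lambda\in\Lambda}|\wh\mu(\xi+\lambda)|^2=1$ for all $\xi\in\R$, then $\Lambda$ is a spectrum of $\mu$.
\end{lemma}

\begin{proof}
We have $\wh\mu(\xi+\lambda)=\langle e_{-\xi},e_\lambda\rangle$. Taking $-\xi\in\Lambda$ shows that the $e_\lambda$ are orthonormal. Every $e_{-\xi}$ then gives equality in Bessel's inequality, so it lies in their closed span. If $f\in L^2(\mu)$ is orthogonal to this span, the measure $f\,\mathrm d\mu$ therefore has zero Fourier transform, and so $f=0$.
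\end{proof}

For a finite set $B\subset\Z$, let $M_B=\wh{\delta_B}$. This is a trigonometric polynomial of period $1$.

\begin{lemma}\label{lem-triple}
Let $(N,B,L)$ and $(N',B',L')$ be Hadamard triples.

{\rm(i)} The elements of $L$ are distinct modulo $N$, as are those of $B$, and
$$\sum_{\ell\in L}\Big|M_B\Big(\frac{x+\ell}N\Big)\Big|^2=1\quad\text{for all }x\in\R.$$

{\rm(ii)} We may translate $L$ by an integer, or change its elements by multiples of $N$, and still have a Hadamard triple. Also, $(tN,(B-b)/d,tdL)$ is a Hadamard triple whenever $t,d\in\Z\setminus\{0\}$, $b\in B$ and $B-b\subset d\Z$.

{\rm(iii)} $(NN',N'B+B',L+NL')$ is a Hadamard triple, and
$$\delta_{N^{-1}B}*\delta_{(NN')^{-1}B'}=\delta_{(NN')^{-1}(N'B+B')}.$$
\end{lemma}

\begin{proof}
(i) A unitary matrix has distinct rows and distinct columns. The numbers $M_B((x+\ell)/N)$ are the entries of the product of the unit row vector $(\#B)^{-1/2}(e^{-2\pi ibx/N})_{b\in B}$ with the matrix \eqref{matrix}.

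(ii) These operations only multiply rows or columns of \eqref{matrix} by numbers of modulus one.

(iii) By (i), both sums of sets are direct, which gives the identity of measures. Up to normalization, the new matrix has entries
$$e^{-2\pi ib\ell/N}\,e^{-2\pi ib'\ell/(NN')}\,e^{-2\pi ib'\ell'/N'}.$$
Two columns with different $\ell$ are orthogonal by summation over $b$. Two columns with the same $\ell$ and different $\ell'$ are orthogonal by summation over $b'$.
\end{proof}

\section{Spectrality of infinite convolutions}\label{sec-infinite}

Let $\{(N_k,B_k,L_k)\}_{k=1}^\infty$ be Hadamard triples with $0\in L_k$, and suppose that $\mu$ exists. A \emph{path} is an element $\ell=(\ell_k)$ of $\Sigma=\prod_{k\ge1}L_k$. Given a path and a number $\xi\in\R$, we write
$$\lambda_n=\ell_1+P_1\ell_2+\cdots+P_{n-1}\ell_n,\qquad x_n=\frac{\xi+\lambda_n}{P_n}=\frac{x_{n-1}+\ell_n}{N_n},\qquad x_0=\xi.$$
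Since $|N_n|\ge2$, induction shows that
\begin{equation}\label{bound}
 |x_n|\le|\xi|+2C\quad\text{if }N_k^{-1}L_k\subset[-C,C]\text{ for all }k.
\end{equation}

A path \emph{represents} an integer $\lambda$ if $\lambda\equiv\lambda_n\pmod{P_n}$ for all $n$, or equivalently for all large $n$. Let $G$ be the set of paths that represent an integer. As $|P_n|\to\infty$, a path represents at most one integer. By Lemma \ref{lem-triple}(i), the residue of $\lambda_n$ modulo $P_n$ determines $\ell_1,\ldots,\ell_n$ successively. So representation is a bijection from $G$ onto the set $\Lambda$ in \eqref{Lambda}.

Choose the digits of a path at random, one after another, giving $\ell_n$ the conditional probability $|M_{B_n}((x_{n-1}+\ell_n)/N_n)|^2$. These numbers sum to one by Lemma \ref{lem-triple}(i). We obtain a probability measure $\rho_\xi$ on $\Sigma$ whose values on cylinders are
\begin{equation}\label{cylinder}
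 \rho_\xi([\ell_1\cdots\ell_n])=\prod_{k=1}^n|M_{B_k}(x_k)|^2=|\wh\mu_n(\xi+\lambda_n)|^2.
\end{equation}
The last equality holds because $(\xi+\lambda_n)/P_k-x_k\in\Z$ for $k\le n$. Finally, let
$$D_\xi=\Big\{\ell\in\Sigma:\ \lim_{n\to\infty}\wh\nu_{>n}(x_n)=0\Big\}.$$

\begin{proposition}\label{prop-key}
If $\rho_\xi(D_\xi\setminus G)=0$ for every $\xi\in\R$, then $\Lambda$ is a spectrum of $\mu$.
\end{proposition}

\begin{proof}
The function $\wh\mu_n$ has period $P_n$. By \eqref{cylinder}, the path representing $\lambda\in\Lambda$ therefore has mass $\lim_n|\wh\mu_n(\xi+\lambda)|^2=|\wh\mu(\xi+\lambda)|^2$. In view of Lemma \ref{lem-Q}, we must show that $\rho_\xi(G)=1$.

The cylinder $[\ell_1\cdots\ell_n]$ contains the path $\ell_1\cdots\ell_n00\cdots$, which represents $\lambda_n$. If the cylinder has positive measure, it follows that
$$\rho_\xi\big(G\mid[\ell_1\cdots\ell_n]\big)\ \ge\ \frac{|\wh\mu(\xi+\lambda_n)|^2}{|\wh\mu_n(\xi+\lambda_n)|^2}\ =\ |\wh\nu_{>n}(x_n)|^2.$$
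By Theorem \ref{levy}, the left side tends to $0$ for almost every $\ell\notin G$. Hence $\rho_\xi(\Sigma\setminus G)=\rho_\xi(D_\xi\setminus G)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-infinite}]
Put $n_0=0$ and thin out the subsequence so that $n_j-n_{j-1}\to\infty$. By Lemma \ref{lem-triple}(iii), the pairs with indices in $(n_{j-1},n_j]$ can be merged into a single admissible pair without changing $\mu$. So we may assume that $|N_n|\to\infty$ and that the whole sequence $\{\nu_{>n}\}$ converges to $\nu$.

The open sets
$$U_r=\{x\in(-r,r):\ |\wh\nu(x)|>1/r\},\qquad r\ge2,$$
contain $0$ and increase with $r$. The hypothesis $\mathcal Z(\nu)=\emptyset$ says that the sets $U_r+\Z$ cover $\R$. As $[0,1]$ is compact, $U_r+\Z=\R$ for some $r$. By Lemma \ref{lem-triple}(ii), we can then choose Hadamard triples $(N_n,B_n,L_n)$ with $0\in L_n\subset N_nU_r$.

Take any $\xi$ and any path. The sequence $\{x_n\}$ is bounded by \eqref{bound}, so $x_n-\ell_n/N_n=x_{n-1}/N_n\to0$. Since $\wh\nu$ is uniformly continuous and $\wh\nu_{>n}\to\wh\nu$ uniformly on bounded sets,
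$$\liminf_{n\to\infty}|\wh\nu_{>n}(x_n)|=\liminf_{n\to\infty}|\wh\nu(\ell_n/N_n)|\ge1/r.$$
Thus $D_\xi=\emptyset$, and Proposition \ref{prop-key} gives the spectrum $\Lambda\subset\Z$.
\end{proof}

\section{Spectrality of random convolutions}\label{sec-random}

Let the triples be as in Theorem \ref{thm-bounded}, and let $h=\max\{|b|:b\in\bigcup_kB_k\}$. The measure $\mu$ exists because $\sum_kh/|P_k|<\infty$. Every point $t$ in the support of $\nu_{>n}$ satisfies $|t|\le2h/|N_{n+1}|$. Since $\cos\theta\ge1/2$ for $|\theta|\le\pi/3$, taking real parts gives
\begin{equation}\label{near-zero}
 |\wh\nu_{>n}(x)|\ge\frac12\quad\text{for }|x|\le\frac{|N_{n+1}|}{12h}.
\end{equation}
Fix $\xi\in\R$ and put $R=|\xi|+2$. By \eqref{bound}, we have $|x_n|\le R$ along every path.

\begin{lemma}\label{lem-finite}
Suppose that $\{N_k\}$ is bounded. Then there is a finite set $F\subset\R$ with the following property. For every $\ell\in D_\xi$ there are points $r_n\in F$ such that $x_n-r_n\to0$ and $\lambda_n-P_nr_n$ is eventually constant.
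\end{lemma}

\begin{proof}
Choose $q$ with $2^q\ge12hR$, and let $\Phi_n$ be the Fourier transform of the convolution of the first $q$ factors of $\nu_{>n}$. By \eqref{near-zero},
$$|\wh\nu_{>n}(x)|=|\Phi_n(x)|\,\Big|\wh\nu_{>n+q}\Big(\frac{x}{N_{n+1}\cdots N_{n+q}}\Big)\Big|\ge\frac12|\Phi_n(x)|\quad\text{for }|x|\le R.$$
There are only finitely many different functions $\Phi_n$, and each is entire with $\Phi_n(0)=1$. So the set $F$ of points of $[-R,R]$ at which some $\Phi_n$ vanishes is finite.

Let $\ell\in D_\xi$, so that $\Phi_n(x_n)\to0$. Every convergent subsequence of $\{x_n\}$ has a further subsequence along which $\Phi_n$ is one fixed function, and so its limit lies in $F$. Hence there are $r_n\in F$ with $x_n-r_n\to0$. The numbers
$$N_nr_n-r_{n-1}-\ell_n=N_n(r_n-x_n)-(r_{n-1}-x_{n-1})$$
tend to $0$, and the left side takes only finitely many values. So they vanish for all large $n$. Multiplying by $P_{n-1}$, we get $\lambda_n-P_nr_n=\lambda_{n-1}-P_{n-1}r_{n-1}$ for these $n$.
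\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bounded}]
By Proposition \ref{prop-key}, it is enough to show that $\rho_\xi(D_\xi\setminus G)=0$. If $\{N_k\}$ is unbounded, then $|N_{n+1}|\ge12hR$ for infinitely many $n$, and \eqref{near-zero} gives $D_\xi=\emptyset$. So assume that $\{N_k\}$ is bounded and that \eqref{gcd} holds. For each $\ell\in D_\xi$, Lemma \ref{lem-finite} provides $k\in\N$ and $c\in\R$ with
\begin{equation}\label{constant}
 \lambda_n=c+P_nr_n\quad\text{for all }n\ge k.
\end{equation}

First, we show that $D_\xi$ is countable. Since $c\in\Z-P_kF$, only countably many pairs $(k,c)$ arise. For a given pair, at most $\#F$ paths satisfy $\lambda_n\in c+P_nF$ for all $n\ge k$, because $\#F+1$ different paths have $\#F+1$ different values of $\lambda_n$ when $n$ is large.

Next, we show that a path $\ell\in D_\xi$ of positive mass belongs to $G$. By \eqref{cylinder}, we have $\prod_n|M_{B_n}(x_n)|^2>0$, so $|M_{B_n}(x_n)|\to1$. There are only finitely many functions $M_{B_n}$, all uniformly continuous, so $|M_{B_n}(r_n)|\to1$ too. This sequence takes finitely many values, so it equals $1$ for all large $n$. Equality in the triangle inequality then gives
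$$(B_n-B_n)\,r_n\subset\Z\quad\text{for all large }n.$$
Fix $j\ge k$. For $n\ge j$, it follows from \eqref{constant} that
$$r_j=\frac{P_n}{P_j}\,r_n-\frac{\lambda_n-\lambda_j}{P_j}\in\Z r_n+\Z.$$
So the group $\{a\in\Z:ar_j\in\Z\}$ contains $B_n-B_n$ for all large $n$, and by \eqref{gcd} it contains $1$. Thus $r_j\in\Z$ for every $j\ge k$. Now \eqref{constant} says that $c$ is an integer and that $\ell$ represents $c$.

Therefore $D_\xi\setminus G$ consists of countably many paths of mass zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-random}]
Let $J$ be the set of symbols occurring in $\omega$, and let $d$ be the greatest common divisor of $\bigcup_{j\in J}(B_j-B_j)$. For $j\in J$, pick $b_j\in B_j$ and put $B_j'=(B_j-b_j)/d$. By Lemma \ref{lem-triple}(ii), the pairs $(N_{\omega_k}^{n_k},B'_{\omega_k})$ extend to Hadamard triples normalized as in Theorem \ref{thm-bounded}. They satisfy \eqref{gcd}, since every $j\in J$ occurs infinitely often. So their infinite convolution has a spectrum $\Lambda$. The measure $\mu_{\omega,\{n_k\}}$ is the image of this convolution under the map
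$$x\mapsto dx+\sum_{k=1}^\infty\frac{b_{\omega_k}}{N_{\omega_1}^{n_1}\cdots N_{\omega_k}^{n_k}},$$
and so it has the spectrum $d^{-1}\Lambda$.

Under a Bernoulli measure, almost surely the symbols of probability zero never occur and the other symbols occur infinitely often. This proves the second assertion.
\end{proof}

\section{An example}\label{sec-example}

We close with a measure that is covered by Theorem \ref{thm-bounded} but not by Theorem \ref{thm-infinite}.

\begin{example}\label{example}
Let $N_k=7$, $L_k=\{0,1,\ldots,6\}$ and $B_k=d_k\{0,1,\ldots,6\}$, where
$$\{d_k\}=6,\,10,\,15,\ \ 6,6,\,10,10,\,15,15,\ \ 6,6,6,\,10,10,10,\,15,15,15,\ \ \ldots.$$
These are Hadamard triples because $7\nmid d_k$. Since $\gcd(6,10,15)=1$, Theorem \ref{thm-bounded} shows that $\Z$ is a spectrum of $\mu$.

Suppose that $\nu_{>n_j}\to\nu$ weakly. Any two of $6,10,15$ have a common prime factor, and the lengths of the runs tend to infinity. After passing to a subsequence, we can therefore find $p\in\{2,3,5\}$ such that, for each $k\ge1$, we have $p\mid d_{n_j+k}$ for all large $j$. Write a nonzero integer as $a=7^{k-1}a'$ with $7\nmid a'$. For large $j$, the $k$-th factor of $\wh\nu_{>n_j}(a/p)$ is
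$$M_{\{0,1,\ldots,6\}}\Big(\frac{d_{n_j+k}}p\cdot\frac{a'}7\Big)=0.$$
Hence $\wh\nu(a/p)=0$ for all $a\in\Z\setminus\{0\}$, and $1/p\in\mathcal Z(\nu)$. So no weak limit of the tails has an empty integral periodic zero set.
\end{example}

\end{document}
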